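\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,latexsym}

\begin{document}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\qed{{\hfill $\Box$ \bigskip}}
\def\MM{{\cal M}}
\def\BB{{\cal B}}
\def\LL{{\cal L}}
\def\HH{{\cal H}}
\def\CC{{\cal C}}
\def\R{{\bf R}}
\def\E{{\bf E}}
\def\K{{\bf K}}
\def\A{{\bf A}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\dv{{\rm div}}
\def\Cap{{\rm Cap}}

\title{\Large \bf Quasi-symmetry and sharp comparison of Green functions for diffusions with measure-valued drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a diffusion in $\R^d$, $d\ge3$, whose drift is a measure in the Kato class $\K_{d,1}$. We prove that its Green function is quasi-symmetric in every bounded inner uniform domain, and we give two-sided estimates for it in terms of a single function.

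We then compare this Green function with that of the diffusion without drift. In a bounded Lipschitz domain, the logarithm of their ratio is at most of order $|\log\rho|^{1/2}$, where $\rho$ is the distance to the boundary, and the exponent $1/2$ is optimal. For Brownian motion with drift, the two Green functions are always comparable if the Lipschitz constant of the domain is at most an explicit number $\Lambda_d$. For every larger constant, comparability can fail.
\end{abstract}

\noindent {\bf AMS Mathematics Subject Classification}: Primary: 60J45, 35J08; Secondary: 31B25, 60J60.

\medskip

\noindent {\bf Keywords and phrases:} non-symmetric diffusion, measure-valued drift, Kato class, Green function, quasi-symmetry, 3G theorem, Lipschitz domain, inner uniform domain.

\section{Introduction}

This paper takes up the Green function estimates obtained by Kim and Song \cite{KS3} for diffusions whose generator has the informal expression $L+\mu\cdot\nabla$, with $\mu$ a vector-valued measure. Our aim is to find out how far the drift can change the Green function near a rough boundary.

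The dimension $d$ is at least $3$ throughout. For a measure $\mu=(\mu^1,\dots,\mu^d)$ on $\R^d$ with total variation $|\mu|$, put
$$
M_\mu(r):=\sup_{x\in\R^d}\int_{|x-z|\le r}\frac{|\mu|(dz)}{|x-z|^{d-1}},
\qquad
\|\mu\|:=\sup_{r>0}M_\mu(r).
$$
A vector field $b$ is identified with the measure $b(z)dz$.

\begin{defn}
The Kato class $\K_{d,1}$ consists of those $\mu$ for which $M_\mu(r)\to0$ as $r\downarrow0$.
\end{defn}

As in \cite{KS3}, $\mu\in\K_{d,1}$, and $L$ is one of the operators $\frac12\sum\partial_i(a_{ij}\partial_j)$ and $\frac12\sum a_{ij}\partial_i\partial_j$, where $(a_{ij})$ is $C^1$, uniformly elliptic and possibly non-symmetric. The diffusion $X$ with drift $\mu$ was constructed by Bass and Chen \cite{BC}. On a bounded set, $L$ differs by a bounded drift from
$$
L_0:=\dv(\A\nabla),\qquad \A:=\tfrac14(a_{ij}+a_{ji}).
$$
Following Section 1 of \cite{KS2}, we include this bounded drift in $\mu$ and take $L=L_0$. The Green function of $X$ in a bounded domain $D$ is written $G_D$ or $G^\mu_D$. Thus $G_D^0$ is the symmetric Green function of $L_0$.

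When $D$ is a $C^{1,1}$ domain, $G_D^\mu$ is comparable to $G_D^0$. This goes back to Cranston and Zhao \cite{CZ}; see also \cite{IR}, and \cite{KS} for measures. In Lipschitz domains, Ancona \cite{An} obtained comparability under Dini-type conditions at the boundary. For a general $\mu\in\K_{d,1}$ and a bounded Lipschitz domain, Theorem 2.12 of \cite{KS3} states that
\begin{equation}\label{e:KS}
G_D(x,y)\asymp\frac{g_1(x)g_2(y)}{g_1(A)g_2(A)}\,|x-y|^{2-d}.
\end{equation}
Here $g_1$ and $g_2$ are truncations of $G_D(\cdot,z_0)$ and $G_D(z_0,\cdot)$ for a fixed $z_0\in D$, and $A$ is an interior point associated with $x$ and $y$. This form of estimate is due to Bogdan \cite{Bo} and Hansen \cite{H} in the symmetric case. The functions $g_1,g_2$ are not identified in \cite{KS3}, and they are kept apart because $G_D$ is regarded there as not quasi-symmetric.

Boundary estimates in uniform and inner uniform domains are known for the Laplacian \cite{Ai,ALM} and for certain non-symmetric Dirichlet forms \cite{LS}. More recently they have been obtained in rough domains for divergence-free form-bounded drifts \cite{MP} and for drifts dominated by the reciprocal of the distance to the boundary \cite{AH}. The hypotheses of these works do not cover general Kato class measures.

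In this paper we first show that $G_D$ is in fact quasi-symmetric:
$$
G_D(x,y)\asymp G_D(y,x).
$$
This holds for every $\mu\in\K_{d,1}$ and every bounded inner uniform domain, with no assumption on the size of the complement (Theorem \ref{t:qs}). In particular $g_1\asymp g_2$. We deduce that (\ref{e:KS}) holds in all these domains with one function in place of two, together with a 3G theorem (Theorems \ref{t:Gest} and \ref{t:3G}).

Next we ask whether that function can be replaced by its counterpart for $L_0$, that is, whether $G_D^\mu\asymp G_D^0$. This is true when $L_0$-harmonic functions decay at the boundary with exponent at least $1/2$ (Theorem \ref{t:comp}). It is therefore true in $C^1$ domains and in convex domains. For $L=\frac12\Delta$ it is true in all Lipschitz domains whose constant is at most an explicit number $\Lambda_d$; for instance $\Lambda_4=1/\sqrt3$. In an arbitrary bounded Lipschitz domain we prove that
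\begin{equation}\label{e:sqrt}
\left|\log\frac{G^\mu_D(x,y)}{G^0_D(x,y)}\right|\le c\,\Phi(x,y),
\qquad
\Phi(x,y):=\left(\log\Big(e+\frac{|x-y|}{\rho(x)\wedge\rho(y)}\Big)\right)^{1/2},
\end{equation}
where $\rho(x):={\rm dist}(x,\partial D)$. Finally, we show that neither the constant $\Lambda_d$ nor the exponent $1/2$ in (\ref{e:sqrt}) can be improved (Theorem \ref{t:ex}). So the Cranston--Zhao theorem is false in general Lipschitz domains, although quasi-symmetry survives.

The main tool is a bound for the Wronskian $u\nabla v-v\nabla u$ of two solutions that vanish on the boundary of an arbitrary open set (Theorem \ref{t:W}). For the Laplacian, such a bound can be read off from the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}. To allow a Kato class drift we follow instead the growth of a Gram determinant, a device familiar from the work of Colding and Minicozzi \cite{CM} and Li \cite{Li} on harmonic functions of polynomial growth.

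We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum, and $f\asymp g$ when $f/g$ lies between two positive constants. After a dilation we assume that ${\rm diam}(D)\le1$. We fix $z_0\in D$ and a function $\omega$ with $\omega(0+)=0$, and we let $\MM_\omega$ be the set of drifts with $M_\mu(r)\le\omega(r)$ for $r\le1$. Unless we say otherwise, all drifts belong to $\MM_\omega$, and the constants $c,c_1,c_2,\dots$ depend only on $d,D,z_0,\A,\omega$ and may change between appearances. A drift is called {\it small} if $\|\mu\|\le\eta_0$. The constant $\eta_0>0$ depends on the same data and will be decreased finitely many times.

\section{Local estimates and a Wronskian inequality}

In this section $D$ is any bounded domain. Let $\mu_n:=\varphi_n*\mu$, where $\varphi_n$ is a standard mollifier supported in $B(0,2^{-n})$. Mollification, restriction to a Borel set and multiplication by $t\in[0,1]$ do not increase $M_\mu$. The letter $U$ always denotes a smooth domain with $\overline U\subset D$. For a bounded drift $b$ we put $\LL_b:=L_0+b\cdot\nabla$. Then $G^b_U$ is the classical Green function of $\LL_b$, and $G^b_U(\cdot,y)\in C^1(\overline U\setminus\{y\})$.

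We take the following facts from the work of Kim and Song.

\begin{prop}\label{p:KS}
Let $V$ be a domain of diameter at most $4$.
\begin{description}
\item{(1)} $G_V(x,y)\le c|x-y|^{2-d}$. If $V=B(z,r)$, then $G_V(x,y)\ge c^{-1}|x-y|^{2-d}$ for $x,y\in\overline{B(z,2r/3)}$.
\item{(2)} Let $B(z,r)\subset V$. Then $\sup_{B(z,r/2)}u\le c\inf_{B(z,r/2)}u$ if $u\ge0$ is harmonic for $X$ in $B(z,r)$, and also if $u=G_V(x,\cdot)$ with $x\in V\setminus B(z,r)$.
\item{(3)} $G_V(\cdot,y)$ is excessive for the killed process $X^V$ and harmonic in $V\setminus\{y\}$. If $T_B$ is the hitting time of an open ball $B$ with $y\in B\subset V$, then $G_V(x,y)=\E_x[G_V(X^V_{T_B},y)]$.
\item{(4)} Off the diagonal, $G_U^{\mu_n}\to G_U^\mu$ as $n\to\infty$, and $G^\mu_U\uparrow G^\mu_D$ as $U\uparrow D$.
\end{description}
\end{prop}

For (1)--(3) see (2.2), (2.3), (2.5), Theorem 2.2 and Lemma 2.3 of \cite{KS3}, and Section 2 of \cite{KS2}. A chain of balls removes the restriction to small radii made there. The first part of (4) comes from the convergence of the killed transition densities and their uniform Gaussian bound; see Section 4 of \cite{KS} and Section 6 of \cite{KS1}. For the second part see Section 2 of \cite{KS2}.

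The next lemma allows us to compute with $G^{\mu_n}_U$ and estimate with $G_D$.

\begin{lemma}\label{l:dom}
Let $x\in U$. For all sufficiently large $n$,
$$
G^{\mu_n}_U(\cdot,x)\le c\,G_D(\cdot,x)\quad\mbox{and}\quad G^{\mu_n}_U(x,\cdot)\le c\,G_D(x,\cdot)\quad\mbox{on }U,
$$
where $c$ does not depend on $U$, $x$ or $n$.
\end{lemma}

\pf On $B(x,\rho(x)/2)$ use Proposition \ref{p:KS}(1). Choose a smooth $U'$ with $\overline U\subset U'\subset\overline{U'}\subset D$. Cover $\overline U\setminus B(x,\rho(x)/2)$ by finitely many balls whose doubles lie in $U'\setminus\{x\}$. At their centers, $G^{\mu_n}_{U'}\le2G_D$ for large $n$ by (4). Now apply (2) and $G_U^{\mu_n}\le G_{U'}^{\mu_n}$.
\qed

\begin{lemma}\label{l:int}
If $\mu=\mu'$ on $D\setminus F$ for a compact set $F\subset D$, then $G^\mu_D\asymp G_D^{\mu'}$, with constants that may also depend on $F$.
\end{lemma}

\pf Fix smooth domains with $F\subset V_1\Subset V_2\Subset V_3\Subset D$. Let $U\supset V_3$, and let $n$ be so large that $\mu_n=\mu_n'$ on $U\setminus V_1$. Put $G:=G^{\mu_n}_U$ and $G':=G^{\mu_n'}_U$. By Proposition \ref{p:KS}(1) and (2), both are comparable to $|x-y|^{2-d}$ on $\overline V_2\times\overline V_2$, uniformly in $U$ and $n$.

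The weak maximum principle holds for $\LL_{\mu_n}$ and for its adjoint (Section 8.1 of \cite{GT}). Applying these in $U\setminus\overline V_2$, we get $G(x,y)\le cG'(x,y)$, with $c\ge1$, whenever $y$ or $x$ is in $\overline V_1$. If $y\notin\overline V_1$, then $G(\cdot,y)-cG'(\cdot,y)$ is a subsolution in $U\setminus\overline V_1$ and is nonpositive on the boundary of this set. Hence $G\le cG'$ everywhere. Let $n\to\infty$ and $U\uparrow D$, and exchange $\mu$ and $\mu'$.
\qed

\begin{remark}\label{r:small}
{\rm Let $\mu^s$ be the restriction of $\mu$ to $D_s:=\{z\in D:\rho(z)<s\}$. Since $\|\mu^s\|\le M_\mu(r)+r^{1-d}|\mu|(D_s)$ for every $r$, the drift $\mu^s$ is small when $s$ is small enough. By Lemma \ref{l:int}, $G_D^\mu\asymp G_D^{\mu^s}$. It is therefore enough to prove our Green function estimates for small drifts. For a general $\mu\in\K_{d,1}$ they then hold with constants depending on $\mu$.}
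\end{remark}

In the rest of this section $b$ is a bounded drift and all radii are at most $1$. No constant depends on $\sup|b|$.

\begin{lemma}\label{l:grad}
If $\LL_bu=0$ in $B=B(z,r)$, then $|\nabla u(z)|\le cr^{-1}\sup_B|u|$.
\end{lemma}

\pf We may shrink $B$ so that $u\in C^1(\overline B)$ and $\omega(r)$ is as small as needed below. Put $t(w):={\rm dist}(w,\partial B)$. In $B':=B(w,t(w)/2)$ we have $u=h+G^0_{B'}(b\cdot\nabla u)$, where $L_0h=0$ and $|h|\le\sup_B|u|$. The gradient estimates for $h$ and $G^0_{B'}$ (see \cite{GW}) give
$$
t(w)|\nabla u(w)|\le c\sup_B|u|+c\,\omega(r)\sup_B t|\nabla u|.
$$
Take the supremum over $w$ and absorb the last term.
\qed

Next we record a growth lemma of Landis type and its usual consequence.

\begin{lemma}\label{l:mv}
Let $f\ge0$ be a bounded continuous weak subsolution of $\LL_b$ in $B=B(z,r)$, and let $M:=\sup_Bf$.
\begin{description}
\item{(1)} If $t\le M$ and $F:=\{f\le t\}\cap\overline{B(z,r/2)}$ has measure at least $\theta r^d$, then $f\le M-c\,\theta(M-t)$ on $B(z,r/2)$.
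\item{(2)} For every $p>0$, $f(z)^p\le c(p)\,r^{-d}\int_Bf^p$.
\end{description}
\end{lemma}

\pf (1) The function $\phi:=G^b_B1_F$ is harmonic off $F$ and vanishes on $\partial B$. By Proposition \ref{p:KS}(1), $\phi\le c_1r^2$ on $B$ and $\phi\ge c_2\theta r^2$ on $B(z,r/2)$. The maximum principle gives $M-f\ge(M-t)\phi/(c_1r^2)$.

(2) Let $I:=\int_Bf^p$, and suppose $f(z)>0$. If $f(w)>0$, define $r(w)$ by $|B(w,r(w)/2)|=2I(2/f(w))^p$. Suppose that $\overline{B(w,r(w))}\subset B$. By Chebyshev's inequality, $f\le f(w)/2$ on at least half of $B(w,r(w)/2)$. By (1), there is $w'\in\overline{B(w,r(w))}$ with $f(w')\ge(1+c)f(w)$. Start at $z$ and iterate. The radii decrease geometrically, and the iteration cannot go on for ever because $f$ is bounded. Hence $r\le c(p)\,r(z)$, which is (2).
\qed

For a ball $B$ and an open set $V$, let $\HH(V,B)$ be the space of Lipschitz functions on $B$ that vanish on $B\setminus V$ and satisfy $\LL_bu=0$ in $B\cap V$. If $u\in\HH(V,B)$, then $(\pm u-\eps)^+$ are subsolutions in $B$, and hence so are $u^+$, $u^-$ and $|u|$. Write $B_r:=B(0,r)$ and
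$$
\kappa(r):=r^{2-d}\,\Cap(\overline{B_r}\setminus V),\qquad \beta(r):=r^{1-d}\int_{B_r}|b|,
$$
where $\Cap$ is Newtonian capacity. Note that $\kappa(r)\le\bar\kappa:=\Cap(\overline{B_1})$.

\begin{lemma}\label{l:L1}
If $u\in\HH(V,B_{4r})$, then
$$
\int_{B_r}|\nabla u||b|\le c\,r^{d-2}\big(\beta(r)+\|b\|\,\kappa(2r)\big)\sup_{B_{4r}}|u|.
$$
\end{lemma}

\pf Assume $\sup|u|=1$, and put $K:=\overline{B_{2r}}\setminus V$. The measures $\nu_\pm:=\LL_bu^\pm$ are nonnegative, and the Riesz decomposition gives $G^b_{B_{4r}}\nu_\pm\le1$. By Proposition \ref{p:KS}(1), the Newtonian potentials of $\nu_\pm|_K$ are at most $c$ on $K$. Hence $\nu_\pm(K)\le c\,\Cap(K)$. The measure $\nu:=\LL_bu=\nu_+-\nu_-$ vanishes on $V$, so $|\nu|(B_{2r})\le cr^{d-2}\kappa(2r)$.

In $B_{2r}$ write $u=h-G^b_{B_{2r}}\nu$, where $\LL_bh=0$ and $|h|\le1$. By Lemma \ref{l:grad} and Proposition \ref{p:KS}(1),
$$
|\nabla u(x)|\le\frac cr+c\int_{B_{2r}}\frac{|\nu|(dw)}{|x-w|^{d-1}},\qquad x\in B_r\cap V.
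$$
Also $\nabla u=0$ almost everywhere off $V$. Multiply by $|b(x)|$ and integrate.
\qed

Let $\langle f\rangle_s$ be the average of $f$ over $B_s$. For Lipschitz $e$, put $\mathcal E_s(e):=\frac12\langle(s^2-|x|^2)|\nabla e|^2\rangle_s$.

\begin{lemma}\label{l:P}
We have $\mathcal E_s(e)\ge\langle(e-\langle e\rangle_s)^2\rangle_s$. If $e=0$ off $V$, then also $\mathcal E_s(e)\ge c\,\kappa(s/2)\langle e^2\rangle_s$.
\end{lemma}

\pf By scaling let $s=1$. The operator $-\dv((1-|x|^2)\nabla)$ is symmetric on the polynomials in $L^2(B_1)$. If $Y$ is a homogeneous harmonic polynomial of degree $l$, the operator multiplies $|x|^{2k}Y$ by $2(2k+l)+2k(2k+2l+d-2)$, up to terms of lower degree. Its eigenvalues on polynomials of mean zero are therefore at least $2$. By density this proves the first inequality.

Maz'ya's inequality (Section 14.1 of \cite{M}) states that $\Cap(K)\int_{B_{1/2}}e^2\le c\int_{B_{1/2}}|\nabla e|^2$ if $e$ vanishes on a compact set $K\subset\overline{B_{1/2}}$. By the first inequality, $\langle e^2\rangle_1\le c\langle e^2\rangle_{1/2}+c\,\mathcal E_1(e)$. Since $\kappa\le\bar\kappa$, the second inequality follows.
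\qed

We come to the main result of this section. Its constant does not depend on $V$.

\begin{thm}\label{t:W}
Suppose that $b$ is bounded and small. If $V$ is open, $z\in V$ and $u,v\in\HH(V,B(z,r))$, then
$$
|u\nabla v-v\nabla u|(z)\le\frac cr\,\sup_{B(z,r)}|u|\,\sup_{B(z,r)}|v|.
$$
\end{thm}

\pf After an affine change of variables we may assume that $z=0$ and $\A(0)=I$. This changes the preceding estimates only by bounded factors. Replacing $r$ by a comparable smaller radius, we may also assume $\A\ge\frac12I$ on $B_r$. Let $W:=(u\nabla v-v\nabla u)(0)$, and suppose that $W\ne0$. Then $u$ and $v$ are linearly independent on every $B_s$. Let $E$ be their span, and put
$$
H(s):=\big(\langle u^2\rangle_s\langle v^2\rangle_s-\langle uv\rangle_s^2\big)^{1/2}.
$$
Now $2H(s)^2$ is the average of $(u(x)v(y)-u(y)v(x))^2$ over $B_s\times B_s$. Therefore
\begin{equation}\label{e:Hlim}
\lim_{s\downarrow0}\frac{H(s)}s=\frac{|W|}{\sqrt{d+2}},\qquad H(s)\le\sup|u|\sup|v|.
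\end{equation}
Put $r_j:=2^{-j}r$, $\kappa_j:=\kappa(r_j)$, $\beta_j:=\beta(r_j)$ and $n_j:=\log(H(r_j)/H(r_{j+1}))$. We must show that $n_j$ is at least $\log2$ on average.

\medskip

{\it Step 1: the derivative of $H$.} Given $s$, choose a basis $e_1,e_2$ of $E$ that is orthonormal for $\langle fg\rangle_s$ and has $\langle e_2\rangle_s=0$. Since $s\partial_s\langle f\rangle_s=\langle x\cdot\nabla f\rangle_s$, differentiation of the determinant gives
$$
s\,(\log H)'(s)=\sum_{i=1}^2\langle e_i\,x\cdot\nabla e_i\rangle_s.
$$
For $e\in E$, the function $(s^2-|x|^2)e$ belongs to $H^1_0(B_s\cap V)$. Using it as a test function we get
$$
2\langle e\,x\cdot\nabla e\rangle_s=\big\langle(s^2-|x|^2)(\A\nabla e\cdot\nabla e-e\,b\cdot\nabla e)\big\rangle_s-\big\langle(\A-I)x\cdot\nabla(e^2)\big\rangle_s.
$$
By the divergence theorem, the last term is at most $cs\sup_{B_s}e^2$ in absolute value. By Lemma \ref{l:P}, $\mathcal E_s(e_2)\ge1$ and $\mathcal E_s(e_1)\ge c\kappa(s/2)$. We use $\A\ge((1-cs)\vee\frac12)I$ on $B_s$, and Lemma \ref{l:L1} for the term containing $b$. For $j\ge3$ and $r_{j+1}\le s\le r_j$ this gives
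\begin{equation}\label{e:dH}
s\,(\log H)'(s)\ge1+c\,\kappa_{j+2}-c'\eps_j\sum_{i=1}^2\sup_{B_{r_{j-2}}}e_i^2,
\qquad \eps_j:=r_j+\beta_j+\|b\|\kappa_{j-1}.
\end{equation}

{\it Step 2: good scales.} Since $\langle e^2\rangle_{r_{j+1}}\le2^d\langle e^2\rangle_{r_j}$, we always have $n_j\ge-d\log2$. Let $N$ be a constant to be chosen. Call $j\ge3$ {\it good} if $n_{j-3}+n_{j-2}+n_{j-1}+n_j\le N$, and {\it bad} otherwise.

Let $j$ be good. The two eigenvalues of the form $\langle e^2\rangle_{r_{j-3}}$ on $E$, relative to $\langle e^2\rangle_{r_{j+1}}$, are at least $2^{-4d}$, and their product is at most $\exp(2N)$. Hence both are at most $2^{4d}\exp(2N)$. By Lemma \ref{l:mv}(2), the suprema in (\ref{e:dH}) are bounded in terms of $N$. Integrating (\ref{e:dH}), we obtain
\begin{equation}\label{e:good}
n_j\ge\log2+c_1\kappa_{j+2}-C(N)\eps_j\qquad\mbox{for good }j,
\end{equation}
where $c_1>0$ does not depend on $N$.

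\medskip

{\it Step 3: summation.} Put $c_2:=(d+1)\log2+c_1\bar\kappa$ and $N:=8c_2$, and define
$$
p_j:=n_j-\log2-c_1\kappa_{j+2}+C(N)\eps_j+c_21_{\{j\ {\rm bad}\}},\qquad j\ge3.
$$
By Step 2, $p_j\ge0$ for all $j\ge3$. If $j\ge6$ is bad, then $p_{j-3}+\dots+p_j\ge N-4c_2=4c_2$. Hence $\sum_{j=3}^Jp_j\ge c_2\big(\#\{\mbox{bad }j\le J\}-3\big)$, which means that
$$
\sum_{j=3}^J(n_j-\log2)\ge-3c_2+c_1\sum_{j=3}^J\kappa_{j+2}-C(N)\sum_{j=3}^J\eps_j.
$$
We have $\sum_j(r_j+\beta_j)\le2+c\|b\|$ and $\sum_{j=3}^J\kappa_{j-1}\le\sum_{j=3}^J\kappa_{j+2}+3\bar\kappa$. So if $C(N)\eta_0\le c_1$, the right-hand side is bounded below by a constant independent of $J$. Thus $H(r_{J+1})/r_{J+1}\le cH(r_3)/r_3$. Let $J\to\infty$ and use (\ref{e:Hlim}).
\qed

\section{Quasi-symmetry, Green function estimates and 3G theorem}

For $x,y\in D$, let $|x-y|_D$ be the infimum of the diameters of the curves in $D$ that join $x$ to $y$. This is a metric, $|x-y|_D\ge|x-y|$, and equality holds if $|x-y|<\rho(x)$. Let $D(x,r)$ be the component of $D\cap B(x,r)$ containing $x$. Its points $z$ satisfy $|z-x|_D\le2r$.

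\begin{defn}
$D$ is inner uniform if there is $M\ge1$ with the following property. Any $x,y\in D$ can be joined in $D$ by a curve of length at most $M|x-y|_D$, each point $z$ of which cuts the curve into two arcs, the shorter having length at most $M\rho(z)$.
\end{defn}

The same class results if $|x-y|_D$ is replaced by the geodesic distance \cite{V}. It contains the slit domains of Lipschitz type, and all bounded Lipschitz, NTA and uniform domains. In the last three classes $|x-y|_D\asymp|x-y|$.

In this section $D$ is a bounded inner uniform domain. We need three standard geometric facts. The first two are obtained by following the curves in the definition. The third holds because $\partial D$ is porous, by the first.

\begin{description}
\item{(G1)} There is $c_0>0$ such that, for $x\in D$ and $0<r\le1$, some point $A_r(x)\in D$ satisfies
$$
c_0r\le|x-A_r(x)|\le|x-A_r(x)|_D\le r,\qquad\rho(A_r(x))\ge c_0r.
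$$
Consequently $\rho(A_r(x))\asymp r+\rho(x)$.
\item{(G2)} Any $x,x'\in D$ are the endpoints of a chain $x_0,\dots,x_k$ with $|x_{i+1}-x_i|\le\rho(x_i)/8$ and $k\le c\log\big(2+|x-x'|_D/(\rho(x)\wedge\rho(x'))\big)$.
\item{(G3)} There is $\tau>0$ such that $\int_{D\cap B(x,r)}(r/\rho(z))^\tau dz\le cr^d$ for $x\in D$ and $r\le1$.
\end{description}

We call $x$ and $x'$ {\it neighbors} if $|x-x'|_D\le c(\rho(x)\wedge\rho(x'))$. For example, $A_r(x)$ and $A_{r'}(x')$ are neighbors if $r\asymp r'$ and $|x-x'|_D\le cr$. Write $G:=G_D$, and put
$$
\Gamma(x,y):=|x-y|_D^{d-2}G(x,y)\quad(x\ne y),\qquad\Gamma(x,x):=1.
$$

\begin{lemma}\label{l:H}
There is $\lambda>0$ such that, for all $x,x',y\in D$,
$$
\frac{\Gamma(x',y)}{\Gamma(x,y)}\vee\frac{\Gamma(y,x')}{\Gamma(y,x)}\le c\left(1+\frac{|x-x'|_D}{\rho(x)\wedge\rho(x')}\right)^\lambda.
$$
In particular, $\Gamma$ changes by a bounded factor when either variable is replaced by a neighbor.
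\end{lemma}

\pf By (G2) it suffices to treat $|x-x'|\le\rho(x)/8$. If $|x-y|<\rho(x)/2$, all four values of $\Gamma$ are comparable to $1$ by Proposition \ref{p:KS}(1). Otherwise $|x'-y|_D\asymp|x-y|_D$, and Proposition \ref{p:KS}(2) applies.
\qed

The next proof is a version of Domar's argument, which was used for the same purpose in \cite{AHL}.

\begin{lemma}\label{l:C} (Carleson estimate)
If $|z-y|_D\ge8r$, then $G(w,y)\le c\,G(A_r(z),y)$ for all $w\in D(z,r)$.
\end{lemma}

\pf If $\zeta\in D(w,r)$, then $|\zeta-z|_D\le4r$, so $|\zeta-y|_D\asymp|A_r(z)-y|_D$. Lemma \ref{l:H} gives
$$
G(\zeta,y)\le c\,(1+r/\rho(\zeta))^\lambda\,G(A_r(z),y).
$$
Take $U$ containing $w$ and $y$, and let $V:=U\cap D(w,r)$. This set is a union of components of $U\cap B(w,r)$, and $y\notin\overline V$. Hence $1_VG_U^{\mu_n}(\cdot,y)\in\HH(V,B(w,r))$. Apply Lemma \ref{l:mv}(2) with $p=\tau/\lambda$, then Lemma \ref{l:dom} and (G3). We get $G_U^{\mu_n}(w,y)\le cG(A_r(z),y)$ for large $n$. Let $n\to\infty$ and $U\uparrow D$.
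\qed

\begin{lemma}\label{l:low}
If $\rho(A)\wedge|x-A|_D\wedge|y-A|_D\ge r$, then $G(x,y)\ge c\,r^{d-2}G(x,A)G(A,y)$.
\end{lemma}

\pf Neither $x$ nor $y$ lies in $B(A,r)$. On the boundary of $B:=B(A,r/2)$ we have $G(\cdot,y)\ge cG(A,y)$ and $G(\cdot,A)\le cr^{2-d}$. So $G(\cdot,y)\ge cr^{d-2}G(A,y)G(\cdot,A)$ there. Evaluate at $X^D_{T_B}$, take expectations and use Proposition \ref{p:KS}(3).
\qed

\begin{thm}\label{t:qs} (Quasi-symmetry)
Let $D$ be a bounded inner uniform domain and $\mu\in\K_{d,1}$. There is $c=c(D,L,\mu)$ such that
$$
G_D(x,y)\le c\,G_D(y,x),\qquad x,y\in D.
$$
If $\mu$ is small, we can take $c=2$.
\end{thm}

\pf By Remark \ref{r:small} we assume that $\mu$ is small. Let $x\ne y$ be points of $U$, and put $u:=G_U^{\mu_n}(\cdot,x)$ and $v:=G_U^{\mu_n}(\cdot,y)$. Then $u=G^0_U(\delta_x+\mu_n\cdot\nabla u)$ and $v=G^0_U(\delta_y+\mu_n\cdot\nabla v)$. Since $G^0_U$ is symmetric, Fubini's theorem gives
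\begin{equation}\label{e:Green}
G_U^{\mu_n}(x,y)-G_U^{\mu_n}(y,x)=\int_U(u\nabla v-v\nabla u)\cdot\mu_n\,dz.
\end{equation}

For $z\in U\setminus\{x,y\}$, let $r:=\frac18(|z-x|_D\wedge|z-y|_D)$, $A:=A_r(z)$ and $V:=U\cap D(z,r)$. Apply Theorem \ref{t:W} to $1_Vu$ and $1_Vv$ in $B(z,r)$, and then use Lemmas \ref{l:dom}, \ref{l:C} and \ref{l:low}. For large $n$, not depending on $z$, we obtain
\begin{equation}\label{e:Wz}
|u\nabla v-v\nabla u|(z)\le\frac cr\,G(A,x)G(A,y)\le\frac c{r^{d-1}}\,G(y,x)\,\frac{G(A,y)}{G(y,A)}.
\end{equation}
Since $\rho(z)+8r\ge\rho(x)\wedge\rho(y)$, we have $\rho(A)\ge c_1(\rho(x)\wedge\rho(y))$ for some $c_1\in(0,1)$. Moreover $r^{1-d}\le c(|z-x|^{1-d}+|z-y|^{1-d})$.

Let $S(s)$ be the supremum of $G(x,y)/G(y,x)$ over $x\ne y$ with $\rho(x)\wedge\rho(y)\ge s$. Insert (\ref{e:Wz}) in (\ref{e:Green}), and let $n\to\infty$ and $U\uparrow D$. This gives
$$
S(s)\le1+c_2\|\mu\|\,S(c_1s).
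$$
Comparing $\Gamma(x,y)$ and $\Gamma(y,x)$ with $\Gamma(y,y)=1$ by Lemma \ref{l:H}, we also have $S(s)\le cs^{-2\lambda}$. Choose $\eta_0$ so that $c_2\eta_0\le c_1^{2\lambda}/2$. After $k$ iterations we get $S(s)\le2+c2^{-k}s^{-2\lambda}$. Hence $S(s)\le2$.
\qed

Quasi-symmetry carries the Carleson estimate over to the second variable. A cutoff argument, like the one used for elliptic measure in \cite{CFMS}, then reverses Lemma \ref{l:low}.

\begin{lemma}\label{l:F}
If $\mu$ is small and $0<r\le|x-y|_D$, then $\Gamma(x,y)\asymp\Gamma(x,A_r(x))\,\Gamma(A_r(x),y)$.
\end{lemma}

\pf By Lemma \ref{l:H} we may assume that $8r\le|x-y|_D$. With $A:=A_r(x)$, the claim then reads $G(x,y)\asymp r^{d-2}G(x,A)G(A,y)$. The lower bound is Lemma \ref{l:low}.

For the upper bound, choose a smooth $\psi\ge0$ that is $0$ on $B(x,r/2)$ and $1$ off $B(x,r)$, with $r|\nabla\psi|+r^2|\nabla^2\psi|\le c$. Then $\int|\LL_{\mu_n}\psi|\le cr^{d-2}$. Take $U$ containing $x$ and $y$, and let $V:=U\cap D(x,r)$. By Lemmas \ref{l:dom} and \ref{l:C}, $K:=\sup_VG^{\mu_n}_U(\cdot,y)\le cG(A,y)$ for large $n$. The function
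$$
K\psi+K\,G_U^{\mu_n}\big(1_V|\LL_{\mu_n}\psi|\big)-G_U^{\mu_n}(\cdot,y)
$$
is a supersolution in $V$ and is nonnegative on $\partial V$. Evaluating it at $x$ and using Lemma \ref{l:dom} again, we find that
$$
G_U^{\mu_n}(x,y)\le c\,r^{d-2}G(A,y)\sup\{G(x,z):z\in D(x,r)\setminus B(x,r/2)\}.
$$
For such $z$, Theorem \ref{t:qs} and Lemmas \ref{l:C} and \ref{l:H} give
$$
G(x,z)\le2G(z,x)\le cG(A_{r/16}(z),x)\le cG(A,x)\le cG(x,A).
$$
Let $n\to\infty$ and $U\uparrow D$.
\qed

Define $g(x):=G(x,z_0)\wedge1$. By Proposition \ref{p:KS}(1), $g\asymp\Gamma(\cdot,z_0)$. In particular, $g$ takes comparable values at neighbors.

\begin{thm}\label{t:Gest}
Let $D$ be a bounded inner uniform domain and $\mu\in\K_{d,1}$. For distinct $x,y\in D$ and $A:=A_{|x-y|_D}(x)$,
\begin{equation}\label{e:Gest}
G_D(x,y)\asymp\frac{g(x)g(y)}{g(A)^2}\,|x-y|_D^{2-d}.
\end{equation}
The constants depend on $D,z_0,L,\mu$. For small $\mu$ they depend on $\mu$ only through $\omega$.
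\end{thm}

\pf We may assume that $\mu$ is small. We first claim that
\begin{equation}\label{e:gr}
g(x)\asymp\Gamma(x,A_r(x))\,g(A_r(x)),\qquad x\in D,\quad0<r\le1.
\end{equation}
For $r\le|x-z_0|_D$ this is Lemma \ref{l:F}. For larger $r$ we have $\rho(A_r(x))\ge(c_0r)\vee(\rho(z_0)-2r)$. So $A_r(x)$ is a neighbor of $z_0$, and (\ref{e:gr}) follows from Lemma \ref{l:H}.

Now let $r:=|x-y|_D$. The points $A=A_r(x)$ and $A_r(y)$ are neighbors. By Lemma \ref{l:F}, Theorem \ref{t:qs} and (\ref{e:gr}),
$$
\Gamma(x,y)\asymp\Gamma(x,A)\Gamma(A,y)\asymp\Gamma(x,A_r(x))\,\Gamma(y,A_r(y))\asymp\frac{g(x)g(y)}{g(A)^2}.
$$
\qed

In (\ref{e:Gest}), $A$ may be replaced by any neighbor. In a Lipschitz domain, the points of the set $\BB(x,y)$ used in \cite{KS3} are neighbors of $A$. Thus Theorems \ref{t:qs} and \ref{t:Gest} contain (\ref{e:KS}) and show in addition that $g_1\asymp g_2\asymp g$.

For $z\in D$ and $0<r\le1$, put
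\begin{equation}\label{e:f}
f(z,r):=\frac{g(z)}{g(A_r(z))}\asymp\Gamma(z,A_r(z))\le c.
\end{equation}
The last inequality follows from (G1) and Proposition \ref{p:KS}(1). It implies that
\begin{equation}\label{e:mono}
g(w)\le c\,g(A_r(z))\qquad\mbox{whenever }|w-z|_D\le c'r,
\end{equation}
with $c$ depending also on $c'$, because $A_r(w)$ and $A_r(z)$ are then neighbors.

\begin{thm}\label{t:3G} (3G theorem)
In the setting of Theorem \ref{t:Gest}, let $x,y,z\in D$ be distinct. Let $r$ and $R$ be the smaller and the larger of $|z-x|_D$ and $|z-y|_D$. Then
$$
\frac{G(x,z)G(z,y)}{G(x,y)}\le c\,f(z,r)^2\left(\frac{|x-y|_D}{rR}\right)^{d-2}\le c'\,\frac{|x-y|_D^{d-2}}{|x-z|_D^{d-2}\,|z-y|_D^{d-2}}.
$$
\end{thm}

\pf By (\ref{e:Gest}), with $A$ as there, the left-hand side is comparable to
$$
\frac{g(z)^2}{g(A_r(z))^2}\,\frac{g(A)^2}{g(A_R(z))^2}\left(\frac{|x-y|_D}{rR}\right)^{d-2}.
$$
Since $|A-z|_D\le3R$, we have $g(A)\le cg(A_R(z))$ by (\ref{e:mono}). The second inequality follows from (\ref{e:f}).
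\qed

\section{Comparison with the Green function without drift}

We keep the notation of Section 3 and omit the subscript $D$ from Green functions. The functions $g$ and $f$ for zero drift are denoted by $g_0$ and $f_0$. Put $\rho_s(z):=\rho(z)\wedge s$. Our sufficient condition for comparability is
\begin{equation}\label{e:half}
f_0(z,s)\le c\,\big(\rho_s(z)/s\big)^{1/2},\qquad z\in D,\quad0<s\le1.
\end{equation}
It involves only $D$ and $L_0$.

We say that $D$ is Lipschitz with constant $\Lambda$ if there is $R_0>0$ with the following property. For each $Q\in\partial D$, in some orthonormal coordinates $(\tilde x,x_d)$ centered at $Q$, the domain coincides in $B(Q,R_0)$ with $\{x_d>\phi(\tilde x)\}$ for a $\Lambda$-Lipschitz function $\phi$.

Part (2) of the next lemma is an estimate of Rellich type. We prove it by translation, as in Savar\'e \cite{Sa}.

\begin{lemma}\label{l:Lip}
Let $D$ be a bounded Lipschitz domain.
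\begin{description}
\item{(1)} There is $\alpha_0>0$ such that $f(z,s)\le c(\rho_s(z)/s)^{\alpha_0}$ for every small bounded drift.
\item{(2)} For $w\in D$ and $0<t\le s\le1$,
$$
\int_{D\cap B(w,2s)\cap\{\rho\le t\}}f_0(z,s)^2\,dz\le c\,t^3s^{d-3}.
$$
\end{description}
\end{lemma}

\pf (1) By (\ref{e:f}) and Lemma \ref{l:H}, we may assume that $\rho(z)\le s$ and that $s$ is less than a fixed small constant. Let $Q\in\partial D$ be nearest to $z$. Extended by zero, $G(\cdot,z_0)$ is a continuous subsolution in $B(Q,2s)$. By (\ref{e:mono}) it is at most $cg(A_s(z))$ there. The complement of $D$ fills a fixed proportion of every ball centered at $Q$. So (1) follows by iterating Lemma \ref{l:mv}(1).

(2) By (\ref{e:f}) we may assume that $t/s$ is less than a fixed small constant. Cover the region of integration by a bounded number of balls $B(Q,s')$, with $Q\in\partial D$ and $s'\asymp s$, such that $D$ is a graph domain in $B(Q,5s')$ and $z_0\notin B(Q,5s')$. Fix one of them. Let $u:=G^0(\cdot,z_0)/g_0(A_s(w))$, extended by zero. Then $u\asymp f_0(\cdot,s)$ in $D\cap B(Q,4s')$, and Caccioppoli's inequality gives $\int_{B(Q,4s')}|\nabla u|^2\le cs^{d-2}$.

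Let $\psi$ be a standard cutoff equal to $1$ on $B(Q,2s')$ and supported in $B(Q,3s')$. Put $u_t(x):=u(\tilde x,x_d-t)$ and $v:=u-u_t$. Then $\psi^2v\in H^1_0(D)$. Testing $L_0u=0$ with this function and using the symmetry of $\A$, we get
$$
\int\psi^2\A\nabla v\cdot\nabla v=\int\psi^2\A\nabla u_t\cdot\nabla u_t-\int\psi^2\A\nabla u\cdot\nabla u-2\int v\,\A\nabla u\cdot\nabla(\psi^2).
$$
The difference of the first two integrals on the right is at most $cts^{d-3}$, by a translation, since $|\nabla(\psi^2\A)|\le c/s$. The last term has the same bound, since the $L^2$ norm of $v$ on $B(Q,3s')$ is at most $t$ times that of $\nabla u$ on $B(Q,4s')$.

On the layer $\{\phi<x_d<\phi+t\}$ we have $v=u$. So the integral of $|\nabla u|^2$ over the part of this layer in $B(Q,2s')$ is at most $cts^{d-3}$. By the Poincar\'e inequality on vertical segments, the integral of $u^2$ over the part in $B(Q,s')$ is at most $ct^3s^{d-3}$. Replacing $t$ by $t\sqrt{1+\Lambda^2}$ proves (2).
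\qed

\begin{lemma}\label{l:lim}
Let $b_n$ be bounded drifts with $G^{b_n}_U\to G^\mu_U$ off the diagonal for every $U$. Let $y\in D$. If $G^{b_n}(x,y)\to0$ as $\rho(x)\to0$, uniformly in $n$, then $G^{b_n}(\cdot,y)\to G^\mu(\cdot,y)$.
\end{lemma}

\pf By the strong Markov property, $0\le G^{b_n}(x,y)-G_U^{b_n}(x,y)\le\sup_{\partial U}G^{b_n}(\cdot,y)$ for $x,y\in U$. Let $n\to\infty$, and then $U\uparrow D$.
\qed

If $b$ and $b'$ are bounded and $b-b'$ has compact support in $D$, then
\begin{equation}\label{e:res}
G^b(x,y)-G^{b'}(x,y)=\int_DG^b(x,z)\,(b-b')(z)\cdot\nabla_zG^{b'}(z,y)\,dz.
\end{equation}
This is the resolvent identity in each $U$, and Lemma \ref{l:grad} justifies the limit $U\uparrow D$. By that lemma and the Harnack inequality we also have
\begin{equation}\label{e:dG}
|\nabla_zG^b(z,y)|\le\frac{c\,G^b(z,y)}{\rho(z)\wedge|z-y|_D}.
\end{equation}

\begin{thm}\label{t:comp}
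Let $\mu\in\K_{d,1}$. The following hold with constants depending on $D$, $L$ and $\mu$.
\begin{description}
\item{(1)} If $D$ is a bounded inner uniform domain satisfying (\ref{e:half}), then $G_D^\mu\asymp G_D^0$.
\item{(2)} If $D$ is any bounded Lipschitz domain, then (\ref{e:sqrt}) holds for all distinct $x,y\in D$.
\end{description}
\end{thm}

\pf We prove both parts together. Put $\Psi:=1$ in case (1) and $\Psi:=\Phi$ in case (2). By Remark \ref{r:small}, it suffices to show that $|\log(G^\mu/G^0)|\le\Psi$ for small $\mu$.

\medskip

{\it Step 1: a differential inequality.} Let $b$ be small, bounded and compactly supported in $D$. For $0\le t\le1$, let $f_t$ be the function (\ref{e:f}) for the drift $tb$, and put
$$
T(t):=\sup_{x\ne y}\frac{|\log(G^{tb}(x,y)/G^0(x,y))|}{\Psi(x,y)}.
$$
By Lemma \ref{l:int}, $G^{tb}\asymp G^0$ uniformly in $t$, with constants depending on the support of $b$. Then (\ref{e:res}), (\ref{e:dG}) and Theorem \ref{t:3G} show that $\log G^{tb}(x,y)$ is Lipschitz in $t$, uniformly in $(x,y)$. In particular $T$ is continuous, and $T(0)=0$.

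By dominated convergence in (\ref{e:res}),
$$
\partial_tG^{tb}(x,y)=\int_DG^{tb}(x,z)\,b(z)\cdot\nabla_zG^{tb}(z,y)\,dz.
$$
Apply (\ref{e:dG}) and Theorem \ref{t:3G}, and split the integral according to the size of $|z-x|_D\wedge|z-y|_D$. With $s$ running through $1,\frac12,\frac14,\dots$, we get
\begin{equation}\label{e:dt}
|\partial_t\log G^{tb}(x,y)|\le c\sum_{w\in\{x,y\}}\sum_s\Big(1\wedge\frac{|x-y|_D}s\Big)^{d-2}I_t(w,s),
\end{equation}
where
$$
I_t(w,s):=s^{2-d}\int_{D\cap B(w,s)}\frac{f_t(z,s)^2}{\rho_s(z)}\,|b(z)|\,dz.
$$
The constant in (\ref{e:dt}) does not depend on the support of $b$. Put $\beta(w,s):=s^{1-d}\int_{B(w,s)}|b|$, so that $\sum_s\beta(w,s)\le c\|b\|$.

\medskip

{\it Step 2: if $T(t)\le1$, then the right-hand side of (\ref{e:dt}) is at most $c\|b\|\Psi(x,y)$.} By (\ref{e:f}) and the assumption,
\begin{equation}\label{e:ft}
f_t(z,s)\le c\,\exp\big(\Psi(z,A_s(z))\big)\,f_0(z,s).
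\end{equation}
In case (1), (\ref{e:ft}) and (\ref{e:half}) give $I_t(w,s)\le c\beta(w,s)$, and the claim follows.

In case (2), $\Phi(z,A_s(z))^2\le c+\log(s/\rho_s(z))$. Hence $f_t\le c(s/\rho_s)^{\alpha_0/4}f_0$, and Lemma \ref{l:Lip}(1) gives $f_t^4\le c(\rho_s/s)^{\alpha_0}f_0^2$. On each ball $B(z,\rho_s(z)/8)$, the functions $f_0(\cdot,s)$ and $\rho_s$ vary by bounded factors, and the integral of $|b|$ is at most $\|b\|\rho_s(z)^{d-1}$. A Whitney covering and Lemma \ref{l:Lip}(2) therefore give
$$
\int_{D\cap B(w,s)}\frac{f_t^4}{\rho_s^2}\,|b|
\le c\|b\|\int_{D\cap B(w,2s)}\Big(\frac{\rho_s}s\Big)^{\alpha_0}\frac{f_0^2}{\rho_s^3}
\le c\|b\|\,s^{d-3}\sum_{k\ge0}2^{-k\alpha_0}.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
I_t(w,s)\le c\,\big(\|b\|\,\beta(w,s)\big)^{1/2}\le c\|b\|.
\end{equation}
We now sum over three ranges of $s$. If $s<\rho(w)/4$, then $\rho_s=s$ on $B(w,s)$ and $I_t(w,s)\le c\beta(w,s)$; these terms contribute at most $c\|b\|$. The terms with $s>|x-y|_D$ contribute at most $c\|b\|$, by (\ref{e:CS}) and the geometric factor in (\ref{e:dt}). At most $c\Phi(x,y)^2$ values of $s$ remain. By (\ref{e:CS}) and the Cauchy--Schwarz inequality, they contribute at most $c\|b\|\Phi(x,y)$.

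\medskip

{\it Step 3: conclusion.} If $T\le1$ on $[0,t]$, then Step 2 gives $T(t)\le c\eta_0$, which is at most $\frac12$ for a suitable $\eta_0$. By continuity, $T(1)\le\frac12$.

For a general small $\mu$, let $b_n:=\varphi_n*(1_{\{z\in D:\,\rho(z)>2^{1-n}\}}\mu)$. These drifts are small, bounded and compactly supported in $D$. On each $U$ they equal $\mu_n$ for large $n$. We have shown that $e^{-\Psi}G^0\le G^{b_n}\le e^{\Psi}G^0$. For fixed $y$, the function $e^{\Psi(x,y)}G^0(x,y)$ tends to $0$ as $\rho(x)\to0$, by (\ref{e:Gest}) together with (\ref{e:half}) or Lemma \ref{l:Lip}(1). Lemma \ref{l:lim} completes the proof.
\qed

For $m\ge3$ and $\Lambda\ge0$, consider the cone
$$
\CC_m(\Lambda):=\{(x',t)\in\R^{m-1}\times\R:\ t>-\Lambda|x'|\}.
$$
It carries a positive homogeneous harmonic function that vanishes on its boundary. The degree $\alpha=\alpha_m(\Lambda)>0$ of this function is determined by the condition that $\alpha(\alpha+m-2)$ be the first Dirichlet eigenvalue of the corresponding spherical cap. The function $\alpha_m$ is continuous and strictly decreasing, with $\alpha_m(0)=1$. It tends to $0$ at infinity, because points are polar in the sphere when $m\ge3$. Define $\Lambda_d$ by
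$$
\alpha_d(\Lambda_d)=1/2.
$$
For $d=3$ we have $\Lambda_3=-\cot\vartheta\approx0.86$, where $\vartheta\in(0,\pi)$ is the zero of the Legendre function $P_{1/2}(\cos\vartheta)$. For $d=4$ the harmonic function is $|x|^\alpha\sin((\alpha+1)\vartheta)/\sin\vartheta$, and $\Lambda_4=1/\sqrt3$.

\begin{corollary}\label{c:comp}
We have $G_D^\mu\asymp G_D^0$ for every $\mu\in\K_{d,1}$ in each of the following cases.
\begin{description}
\item{(1)} $L=\frac12\Delta$, and $D$ is a bounded Lipschitz domain with constant $\Lambda\le\Lambda_d$.
\item{(2)} $L$ is arbitrary, and $D$ is a bounded $C^1$ domain or a bounded convex domain.
\end{description}
\end{corollary}

\pf We check (\ref{e:half}). As in Lemma \ref{l:Lip}(1), we may assume that $\rho(z)\le s$ and that $s$ is less than a fixed small constant. Place the origin at a boundary point nearest to $z$. Then $u:=G^0(\cdot,z_0)/g_0(A_s(z))$ is at most $c$ on $D\cap B_{2s}$.

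In case (1), $D\cap B_{2s}\subset\CC_d(\Lambda_d)$ after a rotation. In $\CC_d(\Lambda_d)\cap B_{2s}$, the harmonic measure of the spherical part of the boundary is at most $c(|x|/s)^{1/2}$, by the boundary Harnack principle in the cone. The maximum principle gives $u(z)\le c(\rho(z)/s)^{1/2}$.

In case (2), make a linear change of variables so that $\A(0)=I$ and $D\subset\CC_d(\Lambda_d/3)$ near $0$. Let $F>0$ be the first eigenfunction of the cap corresponding to $\CC_d(\Lambda_d/2)$, and put $h(x):=|x|^{1/2}F(x/|x|)$. On $\CC_d(\Lambda_d/3)$ we have $h\asymp|x|^{1/2}$ and $\Delta h\le-c|x|^{-3/2}$, while $|L_0h-\Delta h|\le c|x|^{-1/2}$. So $L_0h\le0$ near $0$, and the maximum principle gives $u\le cs^{-1/2}h$.
\qed

\section{Sharpness of the comparison in Lipschitz domains}

In this section $L=\frac12\Delta$. We show that Corollary \ref{c:comp}(1) and the exponent in (\ref{e:sqrt}) are optimal.

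The domain has a sequence of conical spikes that accumulate at one boundary point, and the drift is placed close to their tips. At each new tip the drift is directed along the gradient of the Green function constructed so far. As in the policy improvement method of stochastic control, every step then changes the Green function in the same direction.

\begin{thm}\label{t:ex}
Let $3\le m\le d$ and $\Lambda>0$. Suppose that $\alpha:=\alpha_m(\Lambda)<1/2$, and let
$$
0<\theta<\frac{1-2\alpha}{m-1},\qquad\sigma\in\{-1,1\}.
$$
There exist a bounded Lipschitz domain $D$ with constant $\Lambda$, a drift $b\in\K_{d,1}$ that is smooth in $D$, and points $z_0,y_n\in D$ with $\rho(y_n)\to0$, such that for all large $n$,
$$
\sigma\log\frac{G^b_D(y_n,z_0)}{G^0_D(y_n,z_0)}\ge c\left(\log\frac1{\rho(y_n)}\right)^\theta.
$$
In particular:
\begin{description}
\item{(1)} for every $\Lambda>\Lambda_d$, each of the inequalities $G^b_D\le cG^0_D$ and $G^0_D\le cG^b_D$ fails for some Lipschitz domain with constant $\Lambda$ and some $b\in\K_{d,1}$;
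\item{(2)} for every $d\ge3$, the exponent $1/2$ in (\ref{e:sqrt}) cannot be replaced by a smaller one.
\end{description}
\end{thm}

\pf Statement (1) is the case $m=d$. Statement (2) follows by taking $m=3$ and $\Lambda$ large.

\medskip

{\it Step 1: the domain.} Write $x=(x',x'',x_d)\in\R^{m-1}\times\R^{d-m}\times\R$, with $x''$ absent if $m=d$, and put $\tilde x:=(x',x'')$. Let $D_0$ be a smooth domain of diameter at most $1$ that coincides with $\{x_d>0\}$ near the origin. Fix $z_0\in D_0$. All indices $j$ below satisfy $j\ge j_0$, where $j_0$ is large. Put
$$
r_j:=4^{-j},\qquad p_j:=(r_j,0,\dots,0)\in\R^{m-1},\qquad E_j:=\{(p_j,x''):|x''|\le r_j/8\},
$$
and
$$
\phi(\tilde x):=\Lambda\sum_j\big(r_j/8-{\rm dist}(\tilde x,E_j)\big)^+.
$$
The summands have disjoint supports, so $\phi$ is $\Lambda$-Lipschitz. Let $D$ be obtained from $D_0$ by removing $\{0<x_d\le\phi(\tilde x)\}$. It is a Lipschitz domain with constant $\Lambda$.

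Let $Q_j:=(p_j,0,\Lambda r_j/8)$. The balls $B(Q_j,r_j/8)$ are disjoint. In the $j$th ball, $D$ coincides with $Q_j+\{x_d>-\Lambda|x'|\}$. Let $h(x)=h(x',x_d)$ be the positive harmonic function of degree $\alpha$ in $\CC_m(\Lambda)$, and put $P_j:=Q_j+(0,0,r_j/32)$. Suppose that $u>0$ is harmonic in $D\cap B(Q_j,r_j/8)$ and vanishes on $\partial D$ there. The classical boundary Harnack principle (see \cite{CFMS}) gives
\begin{equation}\label{e:BHP}
u(x)\asymp u(P_j)\,r_j^{-\alpha}\,h(x-Q_j),\qquad x\in D\cap B(Q_j,r_j/16),
\end{equation}
with constants depending only on $d,m,\Lambda$.

\medskip

{\it Step 2: the support of the drift.} Put $t_j:=j^{-1/(m-1)}$ and $\ell_j:=t_jr_j$. For a constant $K\ge2$, define
\begin{eqnarray*}
T_j&:=&Q_j+\{|x'|<\ell_j/2,\ |x''|<r_j/64,\ \ell_j<x_d<K\ell_j\},\\
T_j^*&:=&Q_j+\{|x'|<\ell_j,\ |x''|<r_j/32,\ \ell_j/2<x_d<2K\ell_j\}.
\end{eqnarray*}
Choose $K$ so large that (\ref{e:BHP}) forces $u$ to be at least twice as large at the top of each vertical segment of $T_j$ as at its bottom. Then choose $j_0$ so large that $T_j^*\subset B(Q_j,r_j/16)$. Let $\chi_j\in C_c^\infty(T_j^*)$ satisfy $0\le\chi_j\le1$ and $\chi_j=1$ on $T_j$.

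On $T^*_j$ we have $\rho\asymp\ell_j$. For $u$ as in (\ref{e:BHP}), it follows that
\begin{equation}\label{e:tube}
u\asymp u(P_j)t_j^\alpha\quad\mbox{and}\quad\frac{|\nabla u|}u\le\frac c{\ell_j}\quad\mbox{on }T_j^*,
\qquad
\int\chi_j\frac{|\nabla u|^2}u\ge c\,u(P_j)\,t_j^{\alpha+m-2}r_j^{d-2}.
\end{equation}
For the last inequality, apply the Cauchy--Schwarz inequality on the vertical segments of $T_j$, and use $|T_j|\asymp\ell_j^mr_j^{d-m}$.

For $s\ge\ell_j$, a ball of radius $s$ meets $T_j^*$ in measure at most $c\ell_j^ms^{d-m}$. Since $m\ge3$, this gives
\begin{equation}\label{e:pot}
\int_{T_j^*}|w-z|^{2-d}dz\le c\ell_j^2,\qquad\int_{T_j^*}|w-z|^{1-d}dz\le c\ell_j,\qquad w\in\R^d.
\end{equation}
If $w\notin B(Q_j,r_j/8)$, the second integral is at most $c\ell_jt_j^{m-1}=c\ell_j/j$.

Let $\gamma:=\frac{1-2\alpha}{m-1}-\theta>0$, and put $q:=\sum_jj^{-\gamma}\ell_j^{-1}1_{T_j^*}$. Each $w$ lies in at most one of the balls $B(Q_j,r_j/8)$. So the part of $q$ with $j\ge J$ has norm at most $cJ^{-\gamma}+c\sum_{j\ge J}j^{-1-\gamma}$, which tends to $0$. The remaining part is bounded. Hence $q\in\K_{d,1}$ and $\|q\|<\infty$. We take $\omega:=M_q$.

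\medskip

{\it Step 3: the drift.} Let $\eps_j:=\eta j^{-\gamma}$, where $\eta>0$ will be chosen below. Start with $b_{j_0-1}:=0$, and define inductively
$$
u_{j-1}:=G_D^{b_{j-1}}(\cdot,z_0),\qquad b_j:=b_{j-1}+\sigma\eps_j\chi_j\frac{\nabla u_{j-1}}{u_{j-1}}.
$$
The drift $b_{j-1}$ vanishes in $B(Q_j,r_j/8)$, so (\ref{e:tube}) applies to $u_{j-1}$. Hence $b_j$ is smooth and $|b_j|\le c\eta q$. For small $\eta$, all the $b_j$ and their limit $b$ belong to $\MM_\omega$ and are small. In particular, Theorem \ref{t:Gest} holds for them with the same constants. The drift $b$ is smooth in $D$, since each compact subset of $D$ meets only finitely many $T_j^*$.

By (\ref{e:res}),
\begin{equation}\label{e:inc}
\sigma\big(u_j(x)-u_{j-1}(x)\big)=\eps_j\int G_D^{b_j}(x,z)\,\chi_j(z)\frac{|\nabla u_{j-1}(z)|^2}{u_{j-1}(z)}\,dz\ge0.
\end{equation}
Put $k_j:=u_{j-1}(P_j)$. By Proposition \ref{p:KS}(1), (\ref{e:tube}) and (\ref{e:pot}), the right-hand side is at most $c\eps_jk_jt_j^\alpha$ for every $x$. Decreasing $\eta$ if necessary, we conclude that
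\begin{equation}\label{e:uj}
u_j(P_j)\asymp k_j,\qquad u_j\asymp k_jt_j^\alpha\quad\mbox{on }T_j^*.
\end{equation}

{\it Step 4: the accumulated effect.} Let $y_n:=(0,0,r_n)$, so that $\rho(y_n)\asymp r_n$. If $j\le n$ and $z\in T_j^*$, then $|y_n-z|\asymp r_j$, and $P_j$ is a neighbor of $A_{|y_n-z|_D}(y_n)$. Theorem \ref{t:Gest} and (\ref{e:uj}) give
$$
G_D^{b_j}(y_n,z)\asymp\frac{u_j(y_n)u_j(z)}{u_j(P_j)^2}\,r_j^{2-d}\asymp u_j(y_n)\,\frac{t_j^\alpha}{k_j}\,r_j^{2-d}.
$$
Insert this and (\ref{e:tube}) in (\ref{e:inc}). We obtain
$$
\sigma\big(u_j(y_n)-u_{j-1}(y_n)\big)\ge c\,\eps_jt_j^{2\alpha+m-2}u_j(y_n)=c\,\eta\,j^{\theta-1}u_j(y_n).
$$
For either sign $\sigma$, it follows that $\sigma\log(u_j(y_n)/u_{j-1}(y_n))\ge c\eta j^{\theta-1}$ when $j\le n$. For $j>n$ this quantity is nonnegative, by (\ref{e:inc}).

By Lemma \ref{l:Lip}(1), the functions $u_j$ tend to $0$ at $\partial D$ uniformly in $j$. So $u_j\to G_D^b(\cdot,z_0)$ by Lemma \ref{l:lim}. Summing over $j$, we get for large $n$
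$$
\sigma\log\frac{G^b_D(y_n,z_0)}{G^0_D(y_n,z_0)}\ge c\eta\sum_{j=j_0}^nj^{\theta-1}\ge c'n^\theta.
$$
Since $n\asymp\log(1/\rho(y_n))$, the proof is complete.
\qed

\begin{remark}
{\rm In these examples $G_D^b$ is still quasi-symmetric, by Theorem \ref{t:qs}. Thus the functions $g_1$ and $g_2$ of \cite{KS3} are always comparable to each other, but they need not be comparable to $g_0$. The exponent $1/2$ is optimal for the class of all bounded Lipschitz domains. We have not determined the best exponent for a fixed Lipschitz constant $\Lambda>\Lambda_d$.}
\end{remark}

\end{document}
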